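\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\supp}{\operatorname{supp}}
\begin{document}

\title{Kato's Self-Adjointness Theorem for Polyharmonic and Semielliptic Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Kato, $-\Delta+V$ is essentially self-adjoint on
$C_0^\infty(\R^n)$ whenever $0\le V\in L^2_{loc}$. It is shown that the same
statement for $(-\Delta)^m+V$, $m\ge2$, is true if and only if $n\le4m$.
The proofs rest on a homogeneous fundamental solution and apply to semielliptic
operators. They give necessary and sufficient conditions for all positive
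homogeneous elliptic operators of order at least six with real constant
coefficients. For $\Delta^2+V$, the condition $0\le V\in L^4(\R^n)$ is found to
be sufficient in every dimension.
\end{abstract}

\noindent\textbf{Keywords:} Essential Self-Adjointness, Polyharmonic Operator,
Semielliptic Operator, Fundamental Solution

\section{Introduction}

Let $\ell_1,\dots,\ell_n$ be positive integers with maximum $\ell$, and put
$\gamma_k=\ell/\ell_k$ and $Q=\gamma_1+\dots+\gamma_n$. We consider a scalar
operator with real constant coefficients, together with its symbol,
\begin{equation}
\cL=\sum_{\alpha\cdot\gamma=\ell}A_\alpha\partial^\alpha\ ,\qquad
L(\xi)=\sum_{\alpha\cdot\gamma=\ell}A_\alpha(i\xi)^\alpha\ .
\end{equation}
We assume throughout that $L(\xi)>0$ for $\xi\ne0$, so that $\cL$ is positive and
\textit{semielliptic}. The model case is $\cL=(-\Delta)^m$, where $\ell=2m$ and
$Q=n$.

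For a real function $V$, the expression $\cL+V$ maps $C_0^\infty(\R^n)$ into
$L^2(\R^n)$ exactly when $V\in L^2_{loc}$. We say that $\cL$ has the
\textit{Kato property} if
\[
\cL+V\ \text{ is essentially self-adjoint on }C_0^\infty(\R^n)\text{ whenever }
0\le V\in L^2_{loc}(\R^n)\ .
\]
Simon \cite{S1} conjectured that $-\Delta$ has this property in all dimensions,
and Kato \cite{K} proved it. Our subject is the question whether the theorem
extends to operators of higher order. For the polyharmonic operator we answer it
completely:
\begin{equation}
\text{if }m\ge2,\text{ then }(-\Delta)^m\text{ has the Kato property if and only if }
n\le4m\ .\label{poly}
\end{equation}
In particular, on $\R^9$ there is a compactly supported $V\ge0$, in $L^p$ for some
$p>2$, such that $\Delta^2+V$ has more than one self-adjoint extension.

When $Q>\ell$ the operator $\cL$ has a homogeneous fundamental solution $F$. We
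prove (Theorem \ref{main}) that

\begin{itemize}
\item if $Q<2\ell$, the Kato property holds;

\item if $Q=2\ell$, it holds if and only if $F\ge0$;

\item if $Q>2\ell$, it fails for $\Delta^2$, for every operator whose fundamental
solution takes a negative value, and for every operator whose orders
$\ell_1,\dots,\ell_n$ have harmonic mean at least six.
\end{itemize}

\noindent The first case is within reach of classical methods, and is included for
completeness. We show further (Theorem \ref{four}) that $\Delta^2+V$ is essentially
self-adjoint if $0\le V\in L^4(\R^n)$, whatever the value of $n$.

Our setting and the function $F$ come from Hile \cite{H}. He constructed a fundamental solution that
scales exactly under the dilations of $\cL$, and derived mapping properties of $\cL$
in weighted spaces from this homogeneity and a Schur test. Potentials and
self-adjointness are not considered in his paper. In the case $Q=2\ell$ we apply a
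Schur test to a kernel quadratic in $F$. In the case $Q>2\ell$ we first find a
smooth nonnegative potential that makes a unit point source appear, from far away,
as a source of strength $a$ with $|a|>1$. We place rescaled copies of it along the
construction of a Cantor set. Homogeneity of $F$ then yields an explicit solution
of $(\cL+V)u=0$ with infinite energy, and the inequality $|a|>1$ leaves room to
choose the dimension of the Cantor set so that both $u$ and $V$ are in $L^2_{loc}$.

Kato's proof depends on his inequality $\Delta|u|\ge(\operatorname{sgn}u)\Delta u$,
which is special to order two. The criteria known to us for elliptic operators of
higher order, for which see Schechter \cite{SC} and Nguyen \cite{N}, control local
singularities of $V$ without using its sign. On the Lebesgue scale such arguments
require $V\in L^p_{loc}$ with $p\ge n/\ell$, and with $p>2$ if $n=2\ell$. For
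quadratic forms, in contrast, Hedberg's approximation theorem \cite{HE} allows
arbitrary $0\le V\in L^1_{loc}$ in every order; see Brezis and Browder \cite{BB}.
We know of no earlier proof or disproof of the Kato property for $(-\Delta)^m$ with
$m\ge2$ and $n\ge4m$.

Related phenomena occur in the theory of boundary regularity. Maz'ya \cite{M} tests
higher order equations with the product of the solution and $F$, an idea we borrow
in Section 3. Under his weighted positivity hypothesis, capacitary potentials take
values between $0$ and $2$, and the same threshold $2$ appears in Section 4. Maz'ya
and Nazarov \cite{MN} used a change of sign of $F$ to produce an irregular conical
point. Counterexamples concerning polyharmonic Dirichlet problems and capacity have
recently been given by Li \cite{LI}. None of these results is used in our proofs.

The last section contains examples, among them (\ref{poly}), and says which
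operators remain undecided.

\section{Notation and Preliminaries}

As in \cite{H}, we write
\[
t^\gamma x=(t^{\gamma_1}x_1,\dots,t^{\gamma_n}x_n)\ ,\qquad
\sigma(x)=\sum_{k=1}^nx_k^{2\ell_k}\ ,\qquad\rho(x)=\sigma(x)^{1/(2\ell)}\ .
\]
The function $\rho$ obeys the triangle inequality, $\rho(t^\gamma x)=t\rho(x)$, and
$L$ is comparable to $\rho^\ell$. The ball $B(x,r)=\{y:\rho(y-x)<r\}$ has measure
$Cr^Q$. Hence $\rho^{-s}$ is integrable near $0$ if $s<Q$, and near infinity if
$s>Q$. Our assumptions force $L$ to be an even function and each $\ell_k$ to be an
even number.

Suppose $Q>\ell$, and let $\kappa=Q-\ell$. Hile (\cite{H}, Theorems 3.4 and 3.5 and
their proofs) showed that
\[
F(x)=(2\pi)^{-n}\int_0^\infty\!\!\int_{\R^n}e^{ix\cdot z}\sigma(z)e^{-t\sigma(z)}
L(z)^{-1}\,dz\,dt
\]
is smooth for $x\ne0$, and that
\begin{equation}
\cL F=\delta_0\ ,\qquad F(t^\gamma x)=t^{-\kappa}F(x)\ ,\qquad
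\widehat{F*\varphi}=\widehat\varphi/L\quad(\varphi\in C_0^\infty)\ .\label{fund}
\end{equation}
In our setting $F$ is real and even. By scaling to $\rho(x)=1$ and using
$\gamma_k\ge1$, we obtain
\begin{equation}
|F(x)|\le C\rho(x)^{-\kappa}\ ,\qquad
|F(x-y)-F(x)|\le\frac{C\rho(y)}{\rho(x)^{\kappa+1}}\quad
\text{if }\rho(y)\le\tfrac12\rho(x)\ .\label{fest}
\end{equation}
For real $f\in L^2$ with compact support, (\ref{fund}) and approximation give
\[
\mathcal{E}(f):=\iint F(x-y)f(x)f(y)\,dx\,dy\ge0\ .
\]

Let $H^s$ be the space with norm $\|u\|_{(s)}=\|(1+\rho)^s\widehat u\|_2$. It is
preserved by multiplication by test functions $\chi$, and the commutator
$[\cL,\chi]$ maps $H^s$ into $H^{s-\ell+1}$. Repeated use of the identity
$(1+\cL)(\chi u)=\chi u+\chi\cL u+[\cL,\chi]u$ therefore shows that
\begin{equation}
\cL u\in H^s_{loc}\ \Longrightarrow\ u\in H^{s+\ell}_{loc}\ .\label{reg}
\end{equation}
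The inequalities of H\"older and Hausdorff--Young give
\begin{equation}
H^s\subset L^r\ ,\quad L^{r'}\subset H^{-s}\qquad\text{if }2\le r\le\infty\text{ and }
s>Q\left(\tfrac12-\tfrac1r\right)\ .\label{emb}
\end{equation}
The norm of $H^{\ell/2}$ is local, in the sense that
\begin{equation}
\|u\|_{(\ell/2)}^2\ \text{ is comparable to }\
\int\Big(|u|^2+\sum_k|\partial_k^{\ell_k/2}u|^2\Big)dx\ .\label{local}
\end{equation}
Thus multiplication by $\chi$ has norm at most $C\|\chi\|_{C^\ell}$ on $H^{\ell/2}$,
and by duality on $H^{-\ell/2}$. The product rule then yields
\begin{equation}
\|[\cL,\chi]u\|_{(-\ell/2)}\le C\|\nabla\chi\|_{C^{2\ell}}\|u\|_{(\ell/2-1)}\ .
\label{comm}
\end{equation}

Essential self-adjointness always refers to the domain $C_0^\infty(\R^n)$.

\begin{lemma}
\label{crit}Let $0\le V\in L^2_{loc}$.

(a) If $u=0$ is the only real distributional solution of $(\cL+V+1)u=0$ in
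$L^2(\R^n)$, then $\cL+V$ is essentially self-adjoint.

(b) Suppose $Q>\ell$. Let $\mu\in L^1$ be real with compact support, and let
$u=F*\mu$. If
\[
u\in L^2_{loc}\ ,\qquad Vu=-\mu\ ,\qquad\int Vu^2\,dx=\infty\ ,
\]
then $\cL+V$ is not essentially self-adjoint.
\end{lemma}

\begin{proof}
Let $A$ denote $\cL+V$ on $C_0^\infty$. Since $A$ is real and nonnegative, (a) is the
usual criterion $\ker(A^*+1)=\{0\}$.

For (b), choose a test function $\chi$ equal to $1$ near $\supp\mu$. As $u$ is smooth
outside $\supp\mu$, we have $(\cL+V)(\chi u)=[\cL,\chi]u\in C_0^\infty$. So $\chi u$
is in the domain of $A^*$. On the other hand
$\int V|\varphi|^2\le\langle A\varphi,\varphi\rangle$ for test functions $\varphi$.
By Fatou's lemma, $\int V|w|^2<\infty$ for every $w$ in the domain of the closure
$\overline A$. This excludes $w=\chi u$, and thus $\overline A\ne A^*$.
\end{proof}

\section{Apriori Bounds}

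In this section we establish the Kato property when $Q<2\ell$, and when $Q=2\ell$
and $F\ge0$. In the second case $F$ just fails to be locally square integrable, so
$F*g$ need not be bounded for $g\in L^2$. The next lemma serves as a substitute.

\begin{lemma}
\label{schur}Suppose $Q=2\ell$. Let $g$ be real, bounded and compactly supported, and
let $v=F*g$. Then for all $x$,
\[
\Big|v(x)^2-2\int F(x-y)v(y)g(y)\,dy\Big|\le C(\cL)\|g\|_2^2\ .
\]
\end{lemma}

\begin{proof}
We may take $x=0$. The expression to be estimated is $\iint K(y,z)g(y)g(z)\,dy\,dz$,
where
\[
K(y,z)=F(y)F(z)-\big(F(y)+F(z)\big)F(y-z)\ .
\]
Here $\kappa=\ell$, so $K$ is symmetric and homogeneous of degree $-Q$. Let
$\rho(y)=1$. By (\ref{fest}),
\[
|K(y,z)|\le C\cdot\begin{cases}
\rho(z)^{1-\ell}&\text{if }\rho(z)\le1/2\ ,\\
\rho(y-z)^{-\ell}&\text{if }1/2\le\rho(z)\le2\ ,\\
\rho(z)^{-1-\ell}&\text{if }\rho(z)\ge2\ .
\end{cases}
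\]
For the first line we group the terms $F(z)(F(y)-F(y-z))$, and for the third the
terms $F(y)(F(z)-F(z-y))$. Each bound is integrable against
$\rho(z)^{-\ell}dz$ in its region. Scaling gives
\[
\int|K(y,z)|\rho(z)^{-\ell}\,dz\le C\rho(y)^{-\ell}\qquad(y\ne0)\ ,
\]
and by Schur's test $K$ defines a bounded operator on $L^2$.
\end{proof}

When $Q=2\ell$ the kernel $F$ is in weak $L^2$. The weak form of Young's inequality,
combined with H\"older's inequality, shows that
\begin{equation}
\|F*(Vw)\|_r\le C(\cL,r)\|V\|_2\|w\|_r\qquad(2<r<\infty)\ .\label{young}
\end{equation}
At the missing exponent $r=2$ we make use of the signs of $F$ and $V$.

\begin{lemma}
\label{uniq}Suppose $Q=2\ell$ and $F\ge0$. There is an $\varepsilon>0$ with the
following property. If $V\ge0$ vanishes outside a ball $B$, $\|V\|_2\le\varepsilon$,
and $z\in L^2(B)$ satisfies $z+F*(Vz)=0$ in $B$, then $z=0$.
\end{lemma}

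\begin{proof}
Fix a real $\varphi\in C_0^\infty(B)$, and let $V_k=\min(V,k)$. For small
$\varepsilon$, (\ref{young}) provides a real solution $v_k\in L^4(\R^n)$ of
\[
v_k=F*g_k\ ,\qquad g_k=\varphi-V_kv_k\ .
\]
Since $g_k\in L^4$ has compact support and $F\in L^{4/3}_{loc}$, the function $v_k$
is bounded, and then so is $g_k$. Because $FV_kv_k^2\ge0$, Lemma \ref{schur} implies
\[
\|v_k\|_\infty^2\le2\big\|F*|\varphi|\big\|_\infty\|v_k\|_\infty
+C\|\varphi\|_2^2+C\varepsilon^2\|v_k\|_\infty^2\ .
\]
If $C\varepsilon^2\le1/2$, the functions $v_k$ are uniformly bounded. Now $Vz\in L^1$
and $F*\varphi=v_k+F*(V_kv_k)$. By Fubini's theorem,
\[
\int z\varphi=-\int Vz\,(F*\varphi)=-\int Vzv_k-\int V_kv_k\,F*(Vz)
=\int(V_k-V)zv_k\ .
\]
The last integral tends to $0$ by dominated convergence. Hence $z=0$.
\end{proof}

\begin{lemma}
\label{boot}Suppose $Q<2\ell$, or $Q=2\ell$ and $F\ge0$. If $0\le V\in L^2_{loc}$,
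$u\in L^2_{loc}$, and $(\cL+V)u=0$, then $u\in L^5_{loc}\cap H^{\ell/2}_{loc}$.
\end{lemma}

\begin{proof}
Assume $u\in L^r_{loc}$, where $2\le r\le5$. Then $Vu\in L^t_{loc}$ with
$1/t=1/2+1/r$, and (\ref{emb}) and (\ref{reg}) give
\begin{equation}
u\in H^{\ell-s}_{loc}\qquad\text{for all }s>Q/r\ .\label{step}
\end{equation}
For $r=5$ this includes $u\in H^{\ell/2}_{loc}$. It is therefore enough to show that,
as long as $r<5$, the number $1/r$ can be lowered by a fixed amount.

If $Q<2\ell$, then (\ref{step}) and (\ref{emb}) give $u\in L^q_{loc}$ whenever
$q\ge2$ and $1/q>1/r-(\ell/Q-1/2)$.

If $Q=2\ell$, let $1/q=1/r-1/(2Q)$. As $Q\ge4$, we have $2<q<\infty$. Let $B$ be a
small ball, and set $W=V1_B$. For $\chi\in C_0^\infty(B)$ the function $w=\chi u$
satisfies
\[
w+F*(Ww)=F*f\ ,\qquad f=[\cL,\chi]u\ .
\]
By (\ref{step}), $f\in H^{1-s}$ for all $s>Q/r$. Thus $F*f\in H^{\ell+1-s}_{loc}$, and
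so $F*f\in L^q_{loc}$. If $B$ is small enough, (\ref{young}) shows that the same
integral equation, considered in $B$, has a solution in $L^q(B)$. By Lemma \ref{uniq}
this solution is $w$. Hence $u\in L^q_{loc}$.
\end{proof}

\begin{theorem}
\label{yes}If $Q<2\ell$, or if $Q=2\ell$ and $F\ge0$, then $\cL$ has the Kato
property.
\end{theorem}

\begin{proof}
Let $u\in L^2$ be real with $(\cL+V+1)u=0$. Lemma \ref{boot} applies with potential
$V+1$. For a real test function $\chi$ we have
\[
(1+\cL)(\chi u)+V\chi u=[\cL,\chi]u\ .
\]
We test this equation with mollifications of $\chi u$. These converge in
$H^{\ell/2}\cap L^4$, while $V\chi u\in L^{4/3}$. Discarding the nonnegative term
$\int V\chi^2u^2$, we find
\begin{equation}
\|\chi u\|_{(\ell/2)}\le C(\cL)\|[\cL,\chi]u\|_{(-\ell/2)}\ .\label{cacc}
\end{equation}

Let $P$ be a unit cube and $2P$ its concentric double. Choose
$\chi_k\in C_0^\infty(2P)$ with $0\le\chi_k\le1$, $\chi_0=1$ on $P$, $\chi_{k+1}=1$
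near $\supp\chi_k$, and $\|\chi_k\|_{C^{2\ell+1}}\le CM^k$, where $M=2^{2\ell+1}$.
Put $e_k=\|\chi_ku\|_{(\ell/2)}$. We may replace $u$ by $\chi_{k+1}u$ in
$[\cL,\chi_k]u$. So (\ref{cacc}), (\ref{comm}) and interpolation give, for any
$\tau>0$,
\[
e_k\le CM^ke_{k+1}^{1-2/\ell}\|u\|_{L^2(2P)}^{2/\ell}
\le\tau e_{k+1}+C(\tau)M^{k\ell/2}\|u\|_{L^2(2P)}\ .
\]
We take $\tau=\frac12M^{-\ell/2}$ and iterate. Since $u\in H^{\ell/2}_{loc}$, we have
$e_k=O(M^k)$ and $\tau^ke_k\to0$. Consequently $e_0\le C(\cL)\|u\|_{L^2(2P)}$. Summing
squares over a lattice of cubes, we see from (\ref{local}) that $u\in H^{\ell/2}$.

Finally we use (\ref{cacc}) with $\chi(x/R)$ in place of $\chi$, where $\chi=1$ near
$0$. By (\ref{comm}) the right side is $O(1/R)$. Thus $u=0$, and Lemma \ref{crit}(a)
applies.
\end{proof}

\section{Amplifiers}

Assume $Q>\ell$. Given a real function $\psi\in C_0^\infty(\R^n\setminus\{0\})$, put
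\begin{equation}
h=F-F*\psi\ ,\qquad a=1-\int\psi\,dx\ .\label{amp}
\end{equation}
We call $\psi$ an \textit{amplifier} for $\cL$ if
\[
h\ne0\ \text{ on }\supp\psi\ ,\qquad\psi h\ge0\ ,\qquad|a|>1\ .
\]
The potential $W=\psi/h$ is then smooth and nonnegative, and $(\cL+W)h=\delta_0$,
whereas at infinity $h$ behaves like $aF$. For $-\Delta$ the maximum principle forces
$0\le a\le1$, so there is no amplifier. In higher order we shall find that $a<-1$ is
possible even when $F$ is positive.

\begin{lemma}
\label{energy}Suppose $F\ge0$. Let $f$ be a bounded probability density with compact
support, and suppose that for some $t>0$,
\[
F\ge t\ \text{ on }\supp f\setminus\{0\}\ ,\qquad\mathcal{E}(f)<t/2\ .
\]
Then $\cL$ has an amplifier.
\end{lemma}

\begin{proof}
After removing a small neighborhood of the origin and renormalizing $f$, we may
assume that $K=\supp f$ does not contain $0$. Write
$e(g)=\mathcal{E}(g)+\varepsilon\|g\|_2^2$, with $\varepsilon>0$ so small that
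$e(f)<t/2$. The functional
\[
J(g)=e(g)-2t\int g\,dx
\]
is convex, continuous and coercive on $L^2(K)$. Let $g$ minimize it among
nonnegative functions. Variations of the form $(1+s\phi)g$, with $\phi$ bounded, give
\begin{equation}
F*g+\varepsilon g=t\qquad\text{almost everywhere on }\{g>0\}\ .\label{euler}
\end{equation}
In particular $e(g)=t\int g$, and therefore
\[
-t\int g\,dx=J(g)\le\min_{s\ge0}J(sf)=-\frac{t^2}{e(f)}<-2t\ .
\]
Thus $\int g>2$. From (\ref{euler}) and $F\ge0$ we get $g\le t/\varepsilon$. It
follows that $F*g$ is continuous, and that $F*g\le t\le F$ on $\supp g$.

Choose $s<1$ with $s\int g>2$. On $\supp g$ we have $F-F*(sg)\ge(1-s)t$. A
sufficiently fine nonnegative mollification $\psi$ of $sg$ then satisfies $h>0$ on
$\supp\psi$, and $a<-1$.
\end{proof}

\begin{theorem}
\label{exist}Suppose $Q>2\ell$. Then $\cL$ has an amplifier in each of the following
cases:

(i) $F$ takes a negative value;

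(ii) $\cL=\Delta^2$;

(iii) the harmonic mean of $\ell_1,\dots,\ell_n$ is at least $6$;

(iv) $\ell_1=\dots=\ell_n=4$ and $n\ge18$.
\end{theorem}

\begin{proof}
(i) Let $b\ge0$ be a test function of integral $1$, supported where $F<0$. For small
$\varepsilon>0$ the function $\psi=-\varepsilon b$ has $h<0$ on its support, and
$a=1+\varepsilon$.

(ii) Here $n\ge9$, and $F=t|x|^{4-n}$ with $t>0$. The mean value formula for
biharmonic functions shows that, for $|x|=r>r'$, the mean of $|x-y|^{4-n}$ over the
sphere $|y|=r'$ is
\[
r^{4-n}+\frac{r'^2}{2n}\Delta r^{4-n}
=r^{4-n}\Big(1-\frac{n-4}{n}\,\frac{r'^2}{r^2}\Big)\ .
\]
Let $f$ be the uniform density on the shell $1-\tau\le|x|\le1$. Then $F\ge t$ on
$\supp f$, and $\mathcal{E}(f)\to4t/n<t/2$ as $\tau\to0$. Lemma \ref{energy} applies.

(iii) and (iv) By (i) we may assume $F\ge0$. Denote the harmonic mean by
$2s=n\ell/Q$. The condition $Q>2\ell$ reads $n>4s$. Let $f$ be the uniform density on
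the compact set $K=\{F\ge1\}\cup\{0\}$, and let $R>0$ be the radius of a Euclidean
ball with the same volume. By homogeneity, $\{F\ge\lambda\}$ has measure
$\lambda^{-Q/\kappa}|K|$. The symmetric decreasing rearrangement of $F$ is therefore
$(R/|x|)^{n-2s}$.

Riesz's inequality (\cite{LL}, Theorem 3.7) states that
$\iint f_1(x)f_2(x-y)f_3(y)\,dx\,dy$ does not decrease when the three nonnegative
functions are replaced by their symmetric decreasing rearrangements. Hence
$\mathcal{E}(f)\le I(n,s)$, where $I(n,s)$ is the mean of $|x-y|^{2s-n}$ for $x$ and
$y$ in the Euclidean unit ball. By Lemma \ref{energy} it suffices to show that
$I(n,s)<1/2$.

Let $w(t)=(1-t^2)^{(n-1)/2}$. Two unit balls with centers at distance $r\le2$ share
the fraction $\int_{r/2}^1w\big/\int_0^1w$ of their volume. Thus for integers $m\ge1$,
\[
I(n,m)=n\int_0^2r^{2m-1}\frac{\int_{r/2}^1w}{\int_0^1w}\,dr
=\frac{n4^m}{2m}\,\frac{\int_0^1t^{2m}w}{\int_0^1w}
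=\frac n{2m}\prod_{j=1}^m\frac{8j-4}{n+2j}\ .
\]
In case (iv), $I(n,2)=12n/((n+2)(n+4))$, which is less than $1/2$ for $n\ge18$.

In case (iii), let $m\ge3$ be the integer part of $s$, so that $n\ge4m+1$. The last
product formula decreases in $n$ for $n\ge3$, whence
\[
I(n,m)\le I_m:=I(4m,m)=\frac{2\,((2m)!)^2}{m!\,(3m)!}\ ,\qquad
\frac{I_{m+1}}{I_m}=\frac{4(2m+1)^2}{3(3m+1)(3m+2)}<1\ .
\]
We have $I_3=10/21$ and $I_4=28/99$. Moreover,
\[
\frac{I(n,m+1)}{I(n,m)}=\frac m{m+1}\cdot\frac{8m+4}{n+2m+2}\le\frac{4m}{3(m+1)}\ ,
\]
and the right side equals $1$ for $m=3$ and is always less than $4/3$. So both
$I(n,m)$ and $I(n,m+1)$ are less than $1/2$. As $I(n,s)$ is a convex function of $s$,
the same is true of $I(n,s)$.
\end{proof}

\section{Singular Solutions}

We now construct the functions required by Lemma \ref{crit}(b). We prescribe $\mu$
first, and then verify that $V=-\mu/(F*\mu)$ is nonnegative.

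\begin{theorem}
\label{cantor}Suppose $Q>2\ell$ and $\cL$ has an amplifier. Then there is a compactly
supported $V\ge0$, smooth outside a compact set of measure zero and belonging to
$L^p$ for some $p>2$, such that $\cL+V$ is not essentially self-adjoint.
\end{theorem}

\begin{proof}
Let $\psi$, $h$ and $a$ be as in (\ref{amp}). By (\ref{fund}), the function
$t^Q\psi(t^\gamma x)$ is again an amplifier. We may therefore assume that, for some
positive $r_0$ and $\eta$,
\[
K:=\supp\psi\subset\{r_0\le\rho\le1\}\ ,\qquad|h|\ge\eta\ \text{ on }K\ .
\]
We shall choose first a small $\delta<r_0/4$, and then a large integer $N$. Until
they are chosen, constants $C$ depend only on $\cL$ and $\psi$.

Put $d=\delta N^{-1/Q}$. A maximal set of points of $B(0,\delta)$ with mutual
$\rho$-distances at least $d$ has at least $N$ elements, by comparison of volumes.
Let $y_1,\dots,y_N$ be among them. The balls $B(y_j,d/2)$ are disjoint, so for
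each $i$,
\begin{equation}
\sum_{j\ne i}\rho(y_i-y_j)^{-\kappa}\le Cd^{-Q}\int_{B(0,3\delta)}\rho^{-\kappa}\,dx
\le CN\delta^{-\kappa}\ .\label{sum}
\end{equation}
Define $\theta$ and the maps $S_j$ by
\begin{equation}
N\theta^{Q-2\ell}=|a|^{-1}\ ,\qquad S_jx=y_j+\theta^\gamma x\ .\label{theta}
\end{equation}
Since $0<Q-2\ell<Q$, we have $\theta/d\to0$ as $N\to\infty$, and we assume
$\theta\le d/4$. Let $D=\{\rho\le1\}$. The sets $S_jD$ lie in $B(0,2\delta)$, so they
do not meet $K$. They are also disjoint, because
\begin{equation}
\rho(S_ix-S_jz)\ge\tfrac12\rho(y_i-y_j)\qquad(x,z\in D,\ i\ne j)\ .\label{sep}
\end{equation}
For a word $J=(j_1,\dots,j_k)$ of length $|J|=k\ge0$, let
$S_J=S_{j_1}\circ\dots\circ S_{j_k}$. The compact set
\[
E=\bigcap_{k\ge0}\ \bigcup_{|J|=k}S_JD
\]
has measure zero, as $N\theta^Q<1$. The sets $S_JK$ are pairwise disjoint, do not
meet $E$, and form a locally finite family outside $E$.

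Next we define $\mu$. The operator
\[
Tf=\frac1{Na\,\theta^Q}\sum_{j=1}^Nf\circ S_j^{-1}
\]
satisfies $\|Tf\|_1\le|a|^{-1}\|f\|_1$ and $\int Tf=a^{-1}\int f$. Because $|a|>1$, the
series
\[
\mu=-\sum_{k=0}^\infty T^k\psi
\]
converges in $L^1$. Its sum is supported in $D$ and is smooth outside $E$. Using
$\int\psi=1-a$, we find
\begin{equation}
\mu=-\psi+T\mu\ ,\qquad\|\mu\|_1\le C\ ,\qquad\int\mu\,dx=a\ ,\qquad
\int T\mu\,dx=1\ .\label{mu}
\end{equation}
Let $u=F*\mu$, a function likewise smooth outside $E$.

We compare $u$ with $h$ on $K$. By (\ref{mu}),
\[
u(x)-h(x)=\int\big(F(x-y)-F(x)\big)\,T\mu(y)\,dy\ .
\]
Since $T\mu$ is supported in $B(0,2\delta)$, (\ref{fest}) gives
\begin{equation}
|u(x)-h(x)|\le C\delta\qquad(x\in K)\ .\label{top}
\end{equation}

To transfer this estimate to smaller scales, set $\Lambda=(Na\,\theta^\kappa)^{-1}$.
By (\ref{theta}), $|\Lambda|=\theta^{-\ell}$. For $x\in D\setminus E$, the first
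equation of (\ref{mu}) and the homogeneity of $F$ yield
\[
u(S_ix)=\Lambda u(x)-F*\psi(S_ix)
+\frac1{Na}\sum_{j\ne i}\int F(S_ix-S_jz)\mu(z)\,dz\ .
\]
By (\ref{sep}) and (\ref{sum}), $|u(S_ix)-\Lambda u(x)|\le C\delta^{-\kappa}$. Iterating
this inequality, we obtain for all words $J$ of length $k$
\begin{equation}
|\Lambda^{-k}u(S_Jx)-u(x)|\le C\delta^{-\kappa}\sum_{i=1}^k\theta^{i\ell}
\le C\delta^{-\kappa}\theta^\ell\qquad(x\in D\setminus E)\ .\label{iter}
\end{equation}
We now fix $\delta$ so that the right side of (\ref{top}) is at most $\eta/4$. Then we
fix $N$ so that the right side of (\ref{iter}) is at most $\eta/4$, and so that
$|a|\theta^\ell<1$. For $x\in K$ and $|J|=k$ we then have
\begin{equation}
|\Lambda^{-k}u(S_Jx)-h(x)|\le\tfrac12|h(x)|\ ,\qquad
\mu(S_Jx)=-\Lambda^k\theta^{-k\ell}\psi(x)\ .\label{key}
\end{equation}

In particular $u$ has no zero on $S_JK$. Define $V=-\mu/u$ on the sets $S_JK$, and
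$V=0$ elsewhere. Then $Vu=-\mu$ almost everywhere, and $V$ is smooth outside $E$. From
(\ref{key}) and $\psi h\ge0$ we infer that
\[
0\le V\le C\theta^{-k\ell}\qquad\text{on }S_JK\ .
\]
Therefore
\[
\int V^p\,dx\le C\sum_{k=0}^\infty\big(N\theta^{Q-p\ell}\big)^k
=C\sum_{k=0}^\infty\big(|a|\,\theta^{(p-2)\ell}\big)^{-k}\ ,
\]
and this is finite when $p>2$ is close enough to $2$.

The set $G=D\setminus\bigcup_jS_jD$ is at a positive distance from $E$, since
$E\subset\bigcup_jS_jB(0,2\delta)$. Thus $u$ is bounded on $G$, and (\ref{iter}) gives
$|u|\le C\theta^{-k\ell}$ on $S_JG$. These sets cover $D\setminus E$. Hence
\[
\int_Du^2\,dx\le C\sum_{k=0}^\infty\big(N\theta^{Q-2\ell}\big)^k
=C\sum_{k=0}^\infty|a|^{-k}<\infty\ ,
\]
and $u\in L^2_{loc}$. Finally, by (\ref{key}),
\[
\int Vu^2\,dx=\int|\mu u|\,dx
\ge\frac\eta2\|\psi\|_1\sum_{k=0}^\infty\big(N\theta^{Q-3\ell}\big)^k
=\frac\eta2\|\psi\|_1\sum_{k=0}^\infty\big(|a|\theta^\ell\big)^{-k}=\infty\ .
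\]
All hypotheses of Lemma \ref{crit}(b) are satisfied.
\end{proof}

When $Q=2\ell$ the singular set will be a single point. The logarithmic example below
is patterned on Simon's example \cite{S2} of a negative $L^2$ potential for $-\Delta$
in $\R^4$. Here the negative sign is supplied by $F$.

\begin{theorem}
\label{point}If $Q=2\ell$ and $F$ takes a negative value, then $\cL$ does not have
the Kato property.
\end{theorem}

\begin{proof}
Choose a test function $b\ge0$ of integral $1$, supported where $F<0$ and
$1/2<\rho<1$. Let $b_j(x)=2^{jQ}b((2^j)^\gamma x)$, and put
\[
\mu=\sum_{j\ge k_0}\frac{b_j}{j(j+1)}\ ,\qquad u=F*\mu\ .
\]
Suppose $2^{-k-1}<\rho(x)\le2^{-k}$ with $k\ge k_0$. By (\ref{fest}) and scaling,
\[
|F*b_j(x)|\le C2^{j\ell}\quad(j<k)\ ,\qquad
|F*b_j(x)-F(x)|\le C2^{k\ell}2^{k-j}\quad(j\ge k)\ .
\]
Since $\sum_{j\ge k}1/(j(j+1))=1/k$, we conclude that
\[
|u(x)-F(x)/k|\le Ck^{-2}2^{k\ell}\ ,
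\]
with $C$ independent of $k_0$. The shell in question has measure $C2^{-2k\ell}$, and
$\sum k^{-2}<\infty$. Thus $u\in L^2_{loc}$.

If $k_0$ is large, then $u\le-c2^{k\ell}/k$ on $\supp b_k$ for some $c>0$. Put
$V=-\mu/u$ on these supports, and $V=0$ elsewhere. On $\supp b_k$ we have
$0\le V\le C2^{k\ell}/k$, so $V\in L^2$. Also
$\int Vu^2=\int|\mu u|\ge c\sum_k2^{k\ell}/(k^2(k+1))=\infty$. Lemma \ref{crit}(b)
applies.
\end{proof}

\section{Self-Adjointness}

The preceding sections together give our main result.

\begin{theorem}
\label{main}Let $\cL$ be as in the introduction.

a) If $Q<2\ell$, then $\cL$ has the Kato property.

b) If $Q=2\ell$, then $\cL$ has the Kato property if and only if $F\ge0$.

c) If $Q>2\ell$ and one of the conditions (i)--(iv) of Theorem \ref{exist} holds, then
$\cL$ does not have the Kato property. Essential self-adjointness fails for a
compactly supported $V\ge0$ that lies in $L^p$ for some $p>2$.
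\end{theorem}

\begin{proof}
Part (a) and the sufficiency in (b) are Theorem \ref{yes}. The necessity in (b) is
Theorem \ref{point}. Part (c) follows from Theorems \ref{exist} and \ref{cantor}.
\end{proof}

In spite of (c), the sign of $V$ remains useful in high dimensions. For $\Delta^2$ it
allows the exponent $n/4$ of perturbation theory to be replaced by a constant. We need
Hedberg's theorem (\cite{HE}; \cite{AH}, \S3.4): each real $u$ in the usual Sobolev
space $W^{4,2}(\R^n)$ is the limit in that space of bounded, compactly supported
functions $w_j$ with $|w_j|\le|u|$. Inequality (\ref{pos}) below is a known type of
estimate for nonnegative functions; compare Langer and Maz'ya \cite{LM}.

\begin{theorem}
\label{four}If $0\le V\in L^4(\R^n)$, then $\Delta^2+V$ is essentially self-adjoint.
\end{theorem}

\begin{proof}
By Theorem \ref{main} we may assume $n\ge9$. Fix a real $f\in C_0^\infty$, let
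$V_k=\min(V,k)$, and let $u=u_k\in W^{4,2}$ solve
\begin{equation}
(\Delta^2+V_k+1)u=f\ .\label{trunc}
\end{equation}
The energy identity gives $\|u\|_2^2+\|\Delta u\|_2^2\le\|f\|_2^2$. Since $V_k$ is
bounded, elliptic regularity gives $u\in W^{4,r}$ for $2\le r<\infty$.

Let $v_+$ and $v_-$ be the Newtonian potentials of the positive and negative parts of
$-\Delta u\in L^2\cap L^\infty$. Then $u=v_+-v_-$. Each of $v=v_\pm$ satisfies
\[
0\le v\in L^{2n/(n-4)}\cap L^\infty\ ,\qquad\nabla v\in L^3\cap L^\infty\ ,\qquad
\nabla^2v\in L^2\ .
\]
In particular $v^2\in W^{2,2}$. The integral
$X=\int\Delta v\,\Delta(v^2)=\int\nabla^2v:\nabla^2(v^2)$ has the two expansions
\[
X=2\int\big(v(\Delta v)^2+|\nabla v|^2\Delta v\big)
=2\int\big(v|\nabla^2v|^2+\nabla^2v(\nabla v,\nabla v)\big)\ .
\]
We add the first to twice the second. The terms containing $\nabla v$ combine to
$2\int\operatorname{div}(|\nabla v|^2\nabla v)=0$, and we obtain
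\begin{equation}
3\int\Delta v\,\Delta(v^2)=\int v\big(2(\Delta v)^2+4|\nabla^2v|^2\big)\ge0\ .
\label{pos}
\end{equation}
The mixed terms have a favorable sign too. Indeed $\Delta v_\pm\le0$ and
$\Delta v_+\Delta v_-=0$, so that
\[
-\Delta v_\pm\,\Delta(v_\mp^2)=-2|\nabla v_\mp|^2\Delta v_\pm\ge0\ .
\]
Thus $\int\Delta u\,\Delta\phi\ge0$ for $\phi=v_+^2-v_-^2=uU$, where $U=v_++v_-\ge|u|$.
Testing (\ref{trunc}) with $\phi$ gives
\[
\int(V_k+1)u^2U\le\int fuU\le\int u^2U+\frac14\int f^2U\ .
\]
By Sobolev's inequality, $\|U\|_{2n/(n-4)}\le C\|\Delta u\|_2\le C\|f\|_2$. Hence
$\int V_k|u_k|^3$ is bounded independently of $k$, and so is
\[
\int V_k^2u_k^2\le\Big(\int V_k|u_k|^3\Big)^{2/3}\Big(\int V^4\Big)^{1/3}\ .
\]

By (\ref{trunc}) the sequence $u_k$ is bounded in $W^{4,2}$. A subsequence converges
weakly there, and strongly in $L^2_{loc}$, to a function $w$ with $Vw\in L^2$ and
$(\Delta^2+V+1)w=f$. Let $w_j$ be Hedberg's approximations of $w$. Mollification
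shows that each $w_j$ is in the domain of the closure of $\Delta^2+V$. By dominated
convergence $Vw_j\to Vw$ in $L^2$, so $w$ is in that domain as well. The range of
$\Delta^2+V+1$ is therefore dense, which proves the theorem.
\end{proof}

\section{Examples}

We apply Theorem \ref{main} to three classes of operators.

\begin{example}
Let $\cL=(-\Delta)^m$ with $m\ge2$, so that $\ell=2m$ and $Q=n$. For $n<4m$ the Kato
property holds by (a). For $n=4m$ it holds by (b), since $F$ is a positive multiple
of $|x|^{2m-n}$. For $n>4m$ it fails by (c), with condition (ii) if $m=2$ and
condition (iii) if $m\ge3$. This proves (\ref{poly}).

Let $p_n$ be the infimum of those $p\ge2$ for which $\Delta^2+V$ is essentially
self-adjoint for all compactly supported $0\le V\in L^p(\R^n)$. Then $p_n=2$ for
$n\le8$, while $2<p_n\le4$ for all $n\ge9$. We have not determined $p_n$ in the
latter range.
\end{example}

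\begin{example}
Let $\cL$ be any positive homogeneous elliptic operator with real constant
coefficients, of order $\ell\ge6$. It has the Kato property if and only if
\[
n<2\ell\ ,\qquad\text{or}\qquad n=2\ell\ \text{ and }\ F\ge0\ .
\]
The same criterion is valid for $\ell=4$ when $n\le8$ or $n\ge18$. Our results do not
decide the general fourth order operator with $F\ge0$ in dimensions $9\le n\le17$.
Nor do they decide every semielliptic operator with $F\ge0$ and $Q>2\ell$ whose
orders have harmonic mean below six.
\end{example}

\begin{example}
Let $\cL=(-\partial_1^2)^m+\cL'$, where $m\ge2$ and $\cL'$ is a positive semielliptic
operator in $x'=(x_2,\dots,x_n)$. Then $\cL$ has the Kato property if and only if
\[
\frac Q\ell=\frac1{\ell_1}+\dots+\frac1{\ell_n}<2\ .
\]
By Theorem \ref{main}, we need only show that $F$ takes a negative value when
$Q\ge2\ell$. In that case $\kappa\ge\ell\ge4\gamma_1$. By (\ref{fest}), the integral
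\[
G(x')=\int_{-\infty}^\infty x_1^2F(x_1,x')\,dx_1
\]
converges absolutely for $x'\ne0$, with the bound $C\rho(0,x')^{3\gamma_1-\kappa}$. So
$G$ is locally integrable and vanishes at infinity. Apply $\cL F=\delta_0$ to the test
function $x_1^2\chi(x_1/R)\varphi(x')$, where $\chi=1$ on $[-1,1]$. Because $2m\ge4$,
the function $\partial_1^{2m}(x_1^2\chi(x_1/R))$ is bounded uniformly for $R\ge1$, and
it vanishes for $|x_1|<R$. Letting $R\to\infty$ gives $\cL'G=0$. The Fourier transform
of $G$ is then supported at the origin, so $G$ is a polynomial, and hence zero. This
is impossible if $F\ge0$.

For instance, $\partial_1^4+\dots+\partial_n^4$ has the Kato property exactly when
$n\le7$, although $\Delta^2$ has it also for $n=8$. The operator
$\partial_y^4-\Delta_x$ on $\R\times\R^k$ has it exactly when $k\le3$.
\end{example}

\end{document}
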